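\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}

\title{Stable Higgs inflation with a velocity-dependent derivative coupling to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study inflation with the quartic Higgs potential when the coupling of the kinetic term to the Einstein tensor depends on both the field and its velocity. A fractional power of the velocity preserves the spectral index of the coupling $\beta/\phi^n$ and multiplies the tensor-to-scalar ratio by $\sqrt{\nu}\,[(5-2\nu)/3]^{3/2}$, where $\nu$ parametrizes the power. For $n=0$, $\nu=2$ and $55$ $e$-folds we obtain $n_s\simeq0.970$, $r\simeq0.026$ and $f_{NL}^{\rm equil}\simeq-1.1$. These values agree with current data and hold for any self coupling $\lambda\gtrsim10^{-8}$, including $\lambda=0.13$. At small field the coupling takes a Born--Infeld form. Using the exact equations, we prove that an open set of solutions is free of ghost and gradient instabilities during inflation, at the exit and in all later oscillations, and that their expansion becomes radiation-like.
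\end{abstract}

\section{Introduction}

An early period of accelerated expansion explains why the universe is flat and homogeneous, and its quantum fluctuations provide the seeds of structure \cite{inflation}. The Higgs boson is the most economical candidate for the inflaton, but its potential is too steep if it couples minimally to gravity. One remedy is the coupling $\xi\phi^2R$ \cite{BS}. Another is to couple the kinetic term to the Einstein tensor, which increases the friction and allows slow roll at sub-Planckian field values \cite{GK}.

Granda, Jimenez and Cardona \cite{GJC} examined the family $\beta\phi^{-n}G_{\mu\nu}\partial^\mu\phi\,\partial^\nu\phi$. They found that $n=2,1,0,-1$ agree with the \textit{Planck} 2018 data, with $r$ between $0.075$ and $0.134$. They asked whether a coupling $F(\phi,X)$, with $X=-\frac12(\partial\phi)^2$, could meet stronger bounds, and they left reheating for future work.

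These models now face two difficulties. The first is observational. The combination of \textit{Planck}, SPT, ACT and BICEP/Keck gives \cite{Balkenhol}
\be\label{data}
r<0.034\ \ (95\%\ {\rm CL}),\qquad
n_s=\begin{cases}0.9682\pm0.0032&\text{(CMB)},\\ 0.9728\pm0.0029&\text{(CMB + DESI)},\end{cases}
\ee
which excludes all four. Steeper monomials lower $r$, but they stay on the line $n_s=1-1/N-r/8$ \cite{DKP}. For $N=55$ $e$-folds the bound on $r$ then forces $n_s>0.9776$, which is $2.9\sigma$ and $1.6\sigma$ above the two values in (\ref{data}). The second difficulty is that the squared scalar sound speed becomes negative during the oscillations after inflation \cite{Ema}. Couplings that vanish at the origin reduce this gradient instability without removing it \cite{DKP,KPS}.

Previous cures bring in other interactions. In \cite{KPS,SM} a term $\xi\phi^2R$ stabilizes the oscillations. For friction due to a cubic Galileon, the exit has been repaired by adding a higher-order kinetic term \cite{Kamada} or by switching the Galileon off before inflation ends \cite{Ramirez}.

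Here we answer the question of \cite{GJC} affirmatively and remove both difficulties by changing only the coupling function. We use the perturbation theory of Horndeski inflation \cite{KYY,DT} and the known relation between Born--Infeld couplings and disformal transformations \cite{dRT,ZKM}. The new results are a family of couplings that lowers $r$ at fixed $n_s$, and a proof of stability for its whole homogeneous evolution. Section \ref{sec:framework} defines the model and derives its observables. In section \ref{sec:results} we compare them with the data and prove stability. Section \ref{sec:conclusions} contains the conclusions.

\section{Theoretical framework}
\label{sec:framework}

We set $M_p=1$ and write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Subscripts $\phi$, $X$, $v$, $H$ denote partial derivatives. As in \cite{GJC}, the Higgs field is a real scalar with potential $V=\lambda\phi^4/4$. The action is
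\begin{align}
S=\int d^4x\sqrt{-g}\,\Big\{&\frac R2+X-V+F(\phi,X)\,G_{\mu\nu}\phi^\mu\phi^\nu\nonumber\\
&+F_X\Big[X\big((\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big)+\Box\phi\,\phi^\mu\phi_{\mu\nu}\phi^\nu-\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho\Big]\Big\}.\label{action}
\end{align}
The second line keeps the field equations of second order, and it vanishes for the couplings of \cite{GJC}. Indeed, integration by parts turns (\ref{action}) into the Horndeski action, in the conventions of \cite{KYY}, with
\[
G_4=\tfrac12+XF,\qquad G_3=2XF_\phi+Q,\qquad K=X-V+2XQ_\phi,\qquad G_5=0,
\]
where $Q=\int_0^XF_\phi\,dX$.

In the flat FLRW metric let $v=\dot\phi$ and
\be\label{defs}
\cF=1+v^2F,\qquad \cG=\cF-v\cF_v,\qquad w=\frac1\cG,\qquad \bar w=w-vw_v,\qquad J=\frac Hw .
\ee
For constant $F$, $J$ is proportional to the adiabatic invariant used in \cite{Ema}. The reduced Lagrangian is $a^3(-3\cG H^2+X-V)$. With $p=v+3J^2w_v$, the equations of motion are
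\be\label{eom}
3J^2\bar w=X+V,\qquad \dot J=-\tfrac12\,pv,\qquad \dot p+3Hp=-V_\phi+3J^2w_\phi .
\ee
Expanding $\dot p$, the last one becomes
\be\label{accel}
(1+3J^2w_{vv})\,\dot v=-3J\bar w\,p-V_\phi+3J^2\bar w_\phi .
\ee
A prime will denote $d/d\ln a$. We define $\epsilon=-H'/H$ and $\epsilon_J=-J'/J=pv/(2HJ)$.

According to \cite{KYY}, the kinetic and gradient coefficients of the tensor modes are $\cG$ and $\cF$. The curvature perturbation has the Lagrangian $a^3[\cG_S\dot\zeta^2-\cF_S(\partial\zeta)^2/a^2]$, with
\[
\cG_S=3\cG+\frac{\Sigma\,\cG^2}{\Theta^2},\qquad
\cF_S=\frac1a\frac{d}{dt}\Big(\frac{a\,\cG^2}{\Theta}\Big)-\cF,\qquad c_s^2=\frac{\cF_S}{\cG_S}.
\]
Here $\Theta=-{\cal E}_H/6$ and $\Sigma=X{\cal E}_X+H{\cal E}_H/2$, where ${\cal E}=0$ is the Friedmann equation. Positivity of the four coefficients is the condition for the absence of ghost and gradient instabilities. In our case ${\cal E}=X+V-3H^2(v\cG)_v$, so that $\Theta=J\bar w/w$ and $\Sigma+3\Theta^2/\cG=X(1+3J^2w_{vv})$. Hence
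\be\label{GSFS}
\cG_S=\frac{X(1+3J^2w_{vv})}{J^2\bar w^2},\qquad
\cF_S=\frac1{\bar w}\Big[\epsilon_J+1-\bar w\cF-\big(\ln w\bar w\big)'\Big].
\ee

The last term of $\cF_S$ contains $\ddot\phi$, and it causes the instability during fast oscillations. When $w(\phi,0)=1$, the dependence on $\ddot\phi$ disappears only if $w\bar w=1$, that is, $w^2=1+2f(\phi)v^2$. With $\cF=w$ this is the Born--Infeld coupling
\be\label{BI}
F_{BI}=\frac{2f}{1+\sqrt{1+4fX}} ,
\ee
for which the curvature terms in (\ref{action}) form the Einstein--Hilbert action of the metric $g_{\mu\nu}-2f\phi_\mu\phi_\nu$ \cite{dRT,ZKM}. A related reduction to Einstein gravity occurs for derivative couplings in the Palatini formulation \cite{NR}. During slow roll $F_{BI}\simeq f$, so (\ref{BI}) alone does not lower $r$. We therefore let the exponent in the Born--Infeld form vary with the field.

\medskip\noindent\textbf{The coupling.} Fix $\beta>0$ and $n\le2$, put $m=6-n\ge4$ and $\alpha=\lambda\beta$, and define
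\be\label{N0}
N_0(\phi)=\frac{\alpha|\phi|^m}{8m},\qquad u_0=\frac{4}{3mN_0},\qquad
v_0=\frac34\,u_0|\phi|\sqrt{\frac V3}=\frac{4|\phi|^{n-3}}{\beta\sqrt{3\lambda}} .
\ee
In the model of \cite{GJC} at strong coupling, $N_0$ is the remaining number of $e$-folds and $v_0$ is the slow-roll speed. Let $\phi_4<\phi_5$ be the positive field values at which $N_0=4$ and $N_0=5$. Let $f\ge0$ be a smooth even function that equals $\beta|\phi|^{-n}$ outside a small neighbourhood of the origin, contained in $|\phi|<\phi_4$. For $n=0,-2,\dots$ we simply take $f=\beta\phi^{-n}$.

Let $\nu$ be a smooth function of $N_0$ such that
\be\label{profile}
\begin{gathered}
\nu=1\quad{\rm for}\ N_0\le5,\qquad 0\le s\equiv\frac{d\nu}{d\ln N_0}\le1,\\
\Delta\equiv1-(\nu-1)\Big(\frac23+\frac6{5N_0}\Big)>0 .
\end{gathered}
\ee
The last condition follows from the others if $\nu\le9/4$ everywhere. To see this, note that it holds for $\nu\le9/4$ when $N_0>9$, and for $\nu\le2$ when $N_0\ge4$, while $\nu\le1+\ln(9/5)<2$ for $N_0\le9$. Since $\ln4>5/4$, we can take $\nu$ equal to any constant in $[1,9/4]$ for all $N_0\ge20$. This range of $N_0$ includes the observable scales.

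With $q=1+1/\nu\in(1,2]$, the model is
\be\label{model}
\begin{gathered}
w=(1+u)^{1/q},\qquad u=2f v^2\Big|\frac v{v_0}\Big|^{q-2},\\
F=\frac1{|v|}\int_0^{|v|}\Big(1-\frac1{w(\phi,\tilde v)}\Big)\frac{d\tilde v}{\tilde v^2},\qquad |v|=\sqrt{2X}.
\end{gathered}
\ee
The expression for $F$ solves $\cF-v\cF_v=1/w$, as (\ref{defs}) requires. For $|\phi|\le\phi_5$ it equals $F_{BI}$. During inflation $u\ll1$, and it reduces to the power law
\be\label{powerlaw}
F\simeq\frac{2}{q(q-1)}\,\frac{\beta}{|\phi|^n}\Big|\frac v{v_0}\Big|^{q-2}.
\ee
For example, $\nu=2$ gives $F\propto|\phi|^{-(n+3)/2}X^{-1/4}$.

The singularity of $F$ at $X=0$ for $|\phi|>\phi_5$ is inessential. One may replace $F$ by $F_{BI}+\chi\cdot(F-F_{BI})$, where $\chi$ is a smooth cutoff that vanishes near $X=0$ and equals $1$ for $|v|\ge v_0/2$. The solutions considered below never enter the modified region.

\medskip\noindent\textbf{Exact equations.} Introduce
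\[
\sigma=\frac u{1+u},\qquad \ell=\frac{\ln(1+u)}{1+\nu},\qquad x=\frac X{X+V}.
\]
Then $w=e^{\nu\ell}$, $\bar w=e^{-\ell}$, $vw_v=\sigma w$ and $v^2w_{vv}=\sigma\bar w/\nu$. Equations (\ref{eom}) and (\ref{GSFS}) give
\be\label{exact1}
3J^2=e^\ell(X+V),\qquad \epsilon_J=\tfrac32\sigma+3x(1-\sigma),\qquad \cG_S=3e^\ell\Big(x+\frac\sigma{2\nu}\Big),
\ee
\be\label{exact2}
\cF_S=e^\ell\big[\epsilon_J-(\bar w\cF-1)-(\nu-1)\ell'-\nu'\ell\big].
\ee

For $\phi\ge\phi_4$ and $v<0$ we describe the velocity by $Y=|v/v_0|^{1/\nu}$. Since $2fv_0^2=u_0$,
\be\label{uY}
u=u_0Y^{1+\nu},\qquad \frac XV=\frac3{32}\,\phi^2u_0^2\,Y^{2\nu}.
\ee
We also need
\be\label{hz}
\begin{gathered}
h\equiv-(\ln\phi)'=\tfrac34u_0Y^\nu e^{-(\nu+1/2)\ell}\sqrt{1-x},\\
z\equiv\frac{\epsilon_J}{2h}=\frac{Y(1+2x/u)\,e^{-\ell/2}}{\sqrt{1-x}} .
\end{gathered}
\ee
Using $(\ln u_0)'=mh$ and $\nu'=-msh$, differentiation of (\ref{uY}) yields
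\be\label{ellprime}
\ell'=\sigma(\ln Y)'+hB_0,\qquad x\Big(\ln\frac XV\Big)'=2\nu x(\ln Y)'+hB_1,
\ee
where
\[
B_0=\frac m{1+\nu}\big[\sigma(1-s\ln Y)+s\ell\big],\qquad B_1=2x\,(m-1-ms\ln Y).
\]
The logarithmic derivative of the first equation in (\ref{exact1}) is $-2\epsilon_J=\ell'-4h+x(\ln X/V)'$. Inserting (\ref{ellprime}) we obtain the exact evolution equation
\be\label{master}
(\sigma+2\nu x)(\ln Y)'=h\,\big[4(1-z)-B_0-B_1\big].
\ee

\medskip\noindent\textbf{Observables.} Consider $\phi\le1$ and $N_0\gg1$, with $\nu$ constant. At leading order in $1/N_0$ we have $z\simeq Y$, and (\ref{master}) becomes $Y'=3(1-Y)$. Transients decay as $a^{-3}$ and leave $Y=1+O(1/N_0)$. It follows that $\sigma\simeq u_0$, $x=O(u_0^2)$ and $\ell'=O(u_0/N_0)$. Also $N_0'=-mhN_0\simeq-1$, so the number of $e$-folds before the end of inflation is $N=N_0+O(\ln N_0)$. From (\ref{powerlaw}),
\[
\bar w\cF-1\simeq\Big[\frac1{q(q-1)}-\frac{q-1}q\Big]u=(\nu-1)u .
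\]
Equations (\ref{exact1}) and (\ref{exact2}) then give
\be\label{slowroll}
\epsilon\simeq\epsilon_J\simeq\frac32u_0\simeq\frac2{mN},\qquad
\cG_S\simeq\frac\epsilon\nu,\qquad \cF_S\simeq\frac{5-2\nu}3\,\epsilon,\qquad c_s^2\simeq\frac{\nu(5-2\nu)}3 .
\ee
Slow roll is thus unstable for $\nu>5/2$. This shows that the condition $\Delta>0$ is sharp as $N_0\to\infty$.

The power spectra are $P_\zeta=H^2/(8\pi^2\cF_Sc_s)$ and $P_T\simeq2H^2/\pi^2$ \cite{KYY,DT}. Since $P_\zeta\propto H^2N$, we find
\be\label{obs}
n_s=1-\frac{10-n}{(6-n)N},\qquad r=\frac{32\,S(\nu)}{(6-n)N},\qquad
S(\nu)=\sqrt\nu\,\Big(\frac{5-2\nu}3\Big)^{3/2}.
\ee
These are leading-order expressions, with relative corrections to $1-n_s$ and $r$ of order $\ln N/N$ and $1/[(5-2\nu)N]$. For $\nu=1$ they reproduce the strong coupling limit of \cite{GJC} at large $N$. The factor $S$ decreases from $1$ to $0$ as $\nu$ goes from $1$ to $5/2$, while $n_s$ does not change. The consistency relation becomes $r=-8S\,n_T$.

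The scalar amplitude $A_s$ fixes the field at horizon crossing and the coupling constant:
\be\label{norm}
\lambda\phi_*^4=6\pi^2A_sr,\qquad \beta=\frac{8mN}{\lambda\phi_*^m}.
\ee

For the bispectrum we use the result of \cite{DT}. The canonical kinetic term and the terms with $\phi$-derivatives of $F$ are of second order in slow roll. With $g_j=X^j\partial_X^jG_4$, the formula of \cite{DT} reduces to
\[
f_{NL}^{\rm equil}=\frac{85}{324}\Big(1-\frac1{c_s^2}\Big)-\frac{20(9g_2+16g_3+4g_4)}{81\,\cG_S}
+\frac{80(3g_2+2g_3)}{81\,\cF_S}+\frac{65\,g_2}{27\,c_s^2\cF_S}.
\]
Substituting $G_4-\frac12\simeq u/[2q(q-1)]\propto X^{q/2}$ gives
\be\label{fnl}
f_{NL}^{\rm equil}=\frac{85}{324}\Big(1-\frac1{c_s^2}\Big)+(\nu-1)\Big[\frac5{243\,\nu}-\frac{20}{243\,c_s^2}-\frac{65\,\nu}{324\,c_s^4}\Big].
\ee

\section{Results}
\label{sec:results}

Table \ref{tab} evaluates (\ref{obs}) for $N=55$. The column $\nu=1$ gives the predictions of the velocity-independent couplings, and all its entries violate (\ref{data}). For $\nu=2$ the bound on $r$ is met for every integer $n\le1$. For $\nu=9/4$ it is met by all four powers selected in \cite{GJC}, although the tilt for $n=2$ is disfavored when DESI is included.

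\begin{table}[ht]
\centering
\begin{tabular}{r|c|ccc}
$n$ & $n_s$ & $r\ (\nu=1)$ & $r\ (\nu=2)$ & $r\ (\nu=9/4)$\\ \hline
$2$ & 0.9636 & 0.145 & 0.040 & 0.015\\
$1$ & 0.9673 & 0.116 & 0.032 & 0.012\\
$0$ & 0.9697 & 0.097 & 0.026 & 0.010\\
$-1$ & 0.9714 & 0.083 & 0.023 & 0.008\\
$-2$ & 0.9727 & 0.073 & 0.020 & 0.007\\
$-3$ & 0.9737 & 0.065 & 0.018 & 0.007
\end{tabular}
\caption{Leading-order predictions for $N=55$.}
\label{tab}
\end{table}

The tilts for $n=0$ and $n=-1$ lie within $1.1\sigma$ of both values in (\ref{data}). For $\nu=2$ we have $c_s^2=2/3$ and $f_{NL}^{\rm equil}\simeq-1.1$, and for $\nu=9/4$ we have $c_s^2=3/8$ and $f_{NL}^{\rm equil}\simeq-4.7$. Both are well inside the \textit{Planck} range $-26\pm47$ \cite{PlanckNG}.

None of these numbers depends on $\lambda$. With $A_s=2.1\times10^{-9}$ and $r<0.034$, (\ref{norm}) gives a sub-Planckian field on all observable scales for any $\lambda\gtrsim10^{-8}$. For instance, $\lambda=0.13$, $n=0$ and $\nu=2$ give $\phi_*\simeq0.013$, $\beta\simeq5\times10^{15}$ and $H\simeq1.7\times10^{-5}$.

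We now turn to stability. The following statement and its proof use neither the slow-roll nor the high-friction approximation.

\medskip\noindent\textbf{Theorem.} \textit{Let $F$ be given by (\ref{model}), with $n\le2$, $\lambda,\beta>0$ and $\nu$ satisfying (\ref{profile}). Consider an expanding flat FLRW solution that at some time has $\phi_4<\phi\le1$, $\dot\phi<0$ and}
\be\label{strip}
1-\frac1{3N_0}\le Y\le1 .
\ee
\textit{The solution exists for all later times, the tensor coefficients $\cG$ and $\cF$ remain positive, and the following holds.}
\begin{enumerate}
\item[(a)] \textit{The field reaches $\phi_4$ in finite time. Until then (\ref{strip}) remains valid, $\cG_S>0$ and $\cF_S\ge\Delta\,\epsilon_J>0$.}
\item[(b)] \textit{From then on $|\phi|<\phi_5$. The ratios $\cG_S/X$ and $\cF_S/X$ are finite and positive, and $1/3<c_s^2\le1$.}
\item[(c)] \textit{The field changes sign infinitely often, $(\phi,\dot\phi)\to(0,0)$, and $a^2H$ tends to a positive constant.}
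\end{enumerate}

\noindent The factor $X$ in (b) vanishes at the turning points. This is the usual feature of the comoving gauge, shared by a canonical scalar.

\medskip\noindent\textit{Proof.} By (\ref{model}) we have $\cG=1/w>0$ and $\cF\ge1$. We treat the remaining claims in five steps.

\medskip\noindent\textit{1. The region (\ref{strip}) is invariant.} Suppose $\phi_4\le\phi\le1$ and $0<Y\le1$. We have $mu_0=4/(3N_0)$ and $u_0\le1/(3N_0)\le1/12$. Since $\nu\ge1$, (\ref{uY}) gives
\[
\sigma\le u\le u_0Y^2,\qquad \ell\le\frac{u_0}2,\qquad x\le\frac XV\le\frac3{32}u_0^2Y^2,\qquad \frac{2x}u\le\frac3{16}u_0 .
\]
Using $0\le s\le1$ and $Y(1-\ln Y)\le1$, we obtain
\be\label{Bbounds}
0\le B_0\le\frac34mu_0=\frac1{N_0},\qquad 0\le B_1\le\frac3{16}mu_0^2\le\frac1{48N_0}.
\ee
From (\ref{hz}),
\[
Ye^{-\ell/2}\le z\le Y\Big(1+\frac3{16}u_0\Big)\Big(1+\frac3{64}u_0^2\Big)\le Y\Big(1+\frac{u_0}5\Big),
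\]
and therefore
\be\label{zbounds}
Y-\frac1{12N_0}\le z\le Y+\frac1{15N_0}.
\ee

If $Y\le1-1/(3N_0)$, then
\[
4(1-z)\ge\frac{16}{15N_0}>\frac{49}{48N_0}\ge B_0+B_1 ,
\]
and (\ref{master}) gives $Y'>0$. The lower boundary in (\ref{strip}) decreases with time, so it cannot be crossed. At $Y=1$ we have $u=u_0$ and
\[
4(1-z)\le2\ell\le\frac{2u_0}{1+\nu}<\frac{m\,u_0}{(1+\nu)(1+u_0)}\le B_0 ,
\]
so $Y'<0$. Thus (\ref{strip}) persists while $\phi\ge\phi_4$. In this region $|v|$ is bounded away from zero, and the field reaches $\phi_4$ in finite time.

\medskip\noindent\textit{2. A bound on $\cF$.} We claim that
\be\label{Fbound}
\bar w\cF-1\le(\nu-1)u .
\ee
Fix $\phi$, take $v>0$ and put $U=[1+(\nu-1)u]/\bar w$. We use $v\ell_v=(q-1)\sigma$, $vu_v=qu$ and $(q-1)(\nu-1)=2-q$ to find
\[
\bar w\,(U-vU_v)=1-(q-1)\sigma-(2-q)\,u\,(1+\sigma)\le1-\sigma=\bar w\,\cG .
\]
Since $\cF-v\cF_v=\cG$, this says that $(U-\cF)/v$ is non-decreasing in $v$. It tends to zero as $v\to0$, because $U-\cF=O(v^q)$ with $q>1$. Hence $\cF\le U$, which is (\ref{Fbound}).

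\medskip\noindent\textit{3. Stability during inflation.} Equation (\ref{exact1}) shows that $\cG_S>0$. Eliminating $(\ln Y)'$ between (\ref{ellprime}) and (\ref{master}) gives
\[
\frac{\ell'}h=\kappa\,[4(1-z)-B_1]+(1-\kappa)B_0,\qquad \kappa=\frac\sigma{\sigma+2\nu x}\in(0,1).
\]
By (\ref{strip}) and (\ref{zbounds}), $z\ge1-5/(12N_0)\ge43/48$. Together with (\ref{Bbounds}) and $h=\epsilon_J/(2z)$, this implies
\[
\ell'\le\frac{5h}{3N_0}\le\frac{40}{43}\,\frac{\epsilon_J}{N_0}.
\]
Moreover $\epsilon_J\ge\frac32\sigma$, so
\[
u=\sigma(1+u)\le\Big(\frac23+\frac2{9N_0}\Big)\epsilon_J .
\]
We insert these bounds and (\ref{Fbound}) in (\ref{exact2}). The term $-\nu'\ell$ is non-negative and $\frac{40}{43}+\frac29<\frac65$. Hence $\cF_S\ge e^\ell\Delta\,\epsilon_J\ge\Delta\,\epsilon_J$, which completes (a).

\medskip\noindent\textit{4. Stability after the exit.} At $\phi=\phi_4$ we have $u_0=1/(3m)$ and
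\[
\ln\frac{3J^2}{V(\phi_4)}=\ell+\ln\Big(1+\frac XV\Big)<u_0<\frac4m\ln\frac54=\ln\frac{V(\phi_5)}{V(\phi_4)}.
\]
While $|\phi|\le\phi_5$ we have $w=\cF=1/\bar w=\sqrt{1+2fv^2}$, and (\ref{eom}) gives
\[
X+V\le3J^2,\qquad p=v\Big(1+\frac{6fJ^2}w\Big),\qquad \dot J\le-X .
\]
So $J$ cannot increase, and the orbit stays in a compact subset of $\{X+V<V(\phi_5)\}$. In particular the field never returns to $|\phi|=\phi_5$. On this set $w_{vv}=2f/w^3\ge0$, so (\ref{accel}) defines a locally Lipschitz flow in the $(\phi,v)$ plane. The solution therefore exists for all later times. By uniqueness it never reaches the equilibrium $(0,0)$, so $X+V>0$.

With $\nu=1$, (\ref{exact1}) and (\ref{exact2}) read
\[
\cG_S=3w\Big(x+\frac\sigma2\Big),\qquad \cF_S=3w\Big(x(1-\sigma)+\frac\sigma2\Big),\qquad
c_s^2=1-\frac{2x\sigma}{2x+\sigma}.
\]
Here $x/X=1/(X+V)>0$ and $\sigma/X=4f/w^2\ge0$ are finite. Since $x\le1$ and $\sigma<1$, the fraction in $c_s^2$ is less than $2/3$. This proves (b).

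\medskip\noindent\textit{5. Late times.} We have $\dot J=0$ only when $v=0$. At such points (\ref{accel}) gives $(1+3J^2w_{vv})\dot v=-\lambda\phi^3$. The only invariant subset of $\{v=0\}$ is thus the origin, and LaSalle's invariance principle gives $(\phi,v)\to(0,0)$ and $J\to0$.

Along the orbit $|p|/J$ is bounded, because $|v|\le\sqrt6\,J$. Since $|d\ln J|=|p\,d\phi|/(2J)$ and $J\to0$, the total variation of $\phi$ is infinite. There are therefore infinitely many turning points. Maxima occur at $\phi>0$ and minima at $\phi<0$, so $\phi$ changes sign infinitely often.

Finally, let $E=X+V$. As $E\to0$ we have $\phi=O(E^{1/4})$, and $w$, $p/v$ and $3HJ/E$ all equal $1+O(E)$. Hence $\epsilon_J=3X/E+O(E)$. By (\ref{eom}),
\[
\frac d{dt}(\phi p)=pv-4V-3H\phi p+3J^2\phi\,w_\phi=6X-4E+O(E^{5/4}).
\]
As $\phi p/J=O(J^{1/2})$, it follows that $(\phi p/J)'=6(\epsilon_J-2)+O(J^{1/2})$, that is,
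\be\label{virial}
\Big[\ln(a^2J)+\frac{\phi p}{6J}\Big]'=O(J^{1/2}).
\ee
From $\epsilon_J\le3$ and $J\to0$ we have $a\to\infty$. Then (\ref{virial}) gives $\ln J=-2\ln a+o(\ln a)$, so its right-hand side is integrable in $\ln a$. Thus $a^2J$ has a positive limit, and so does $a^2H=wa^2J$. \hfill$\Box$

\medskip
Part (a) also controls the approximations of section \ref{sec:framework}, since it gives $Y=1+O(1/N_0)$ on the exact solution. Part (c) shows that inflation ends and that the oscillating Higgs field dilutes like radiation.

\section{Conclusions}
\label{sec:conclusions}

A velocity-dependent coupling to the Einstein tensor makes quartic Higgs inflation compatible with current data, with no $\xi\phi^2R$ term and no change in the potential. The power $n$ sets the tilt as in \cite{GJC}, and the exponent $\nu$ lowers $r$ independently. With $n=0$ and $\nu=2$ the predictions are $n_s\simeq0.970$ and $r\simeq0.026$, for a self coupling as large as its electroweak value. The model can be distinguished from the velocity-independent ones through the relation $r=-8S(\nu)n_T$ and the negative equilateral non-Gaussianity (\ref{fnl}).

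The same coupling provides a stable exit. It passes smoothly to the Born--Infeld form before inflation ends, and the decrease of $J$ keeps the field in that regime afterwards. We proved that there are no ghost or gradient instabilities at any stage, and that the field oscillates for every $n\le2$ once the coupling is regular at the origin.

These results have limits. The coupling was constructed for this purpose and was not derived from a more fundamental theory. The theorem covers the solutions in (\ref{strip}), which lie around the attractor, and not arbitrary initial data. As for other positive derivative couplings, the tensor speed $\sqrt{\cF/\cG}$ exceeds $1$. It can be large in the first oscillations, and it tends to $1$ at late times. The scalar speed can also slightly exceed $1$ where $1<\nu<3/2$. We have not studied the running of $\lambda$, the strong-coupling scale, or particle production during the oscillations, which would fix the precise value of $N$.

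\end{document}
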